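\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The central point theorem from Brouwer's theorem]{The topological central point theorem from Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note Karasev's topological central point theorem is deduced from the definition of covering dimension and Brouwer's fixed point theorem. A counterexample would give, by an explicit formula, a continuous map of the simplex to itself without fixed points.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the classical theorem of Neumann and Rado~\cite{neumann1945,rado1946}, written for finite sets and in terms of convex hulls. Everywhere below $d\ge 0$ and $r\ge 1$ are integers.

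\begin{thm*}[The discrete central point theorem]
Given $(d+1)(r-1)+1$ points in $\mathbb R^d$, one can find a point that lies in the convex hull of every $d(r-1)+1$ of them.
\end{thm*}

This is a statement about an affine map from a simplex to $\mathbb R^d$. Karasev~\cite{kar2012} showed that only the continuity of the map and the dimension of the target matter:

\begin{thm}[The topological central point theorem]
\label{topcpt}
Put $m=(d+1)(r-1)$. For every continuous map $f$ from the $m$-dimensional simplex $\Delta^m$ to a metric space $W$ of dimension at most $d$, the images of the $d(r-1)$-dimensional faces have a common point:
$$
\bigcap_{\dim F = d(r-1)} f(F)\neq\emptyset.
$$
\end{thm}

Several proofs are known. The original one lifts $f$ to a sphere and applies a theorem of Yang~\cite{yang1955} on the $\mathbb Z_2$-index of fibers. The proof in~\cite[Theorem~5.1]{kar2014} combines the multiplication in $H^*(\mathbb CP^m)$ with Palais' lemma on colored refinements of coverings. The proofs of Dickstein, Ganor, Polterovich, and Zapolsky~\cite{dgpz2021} and of Crabb~\cite{crabb2023} are also cohomological.

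The closest earlier work is that of Holmsen and Hubard~\cite{hh2026}, who gave a proof without cohomology for triangulable $W$. They map a subdivided $(d+1)$-cube to the simplex by induction on skeleta, approximate its composition with $f$ by a simplicial map, color a barycentric subdivision of $W$, and apply the Hex lemma. General $W$ can then be reached by a further approximation by polyhedra, as in the paper of Deo~\cite[Theorem~5.1]{deo2013}.

Here we prove Theorem~\ref{topcpt} for all $W$ at once, by applying Brouwer's theorem to one explicit map of $\Delta^m$ to itself. The argument involves no cohomology, auxiliary space, triangulation, coloring, induction, or approximation.

The new ingredient is the map, defined by formulas~\eqref{weights} and~\eqref{selfmap}; the steps around it are known. The count of vertices in~\eqref{common} comes from the usual deduction of the central point theorem from Helly's theorem, and it also underlies the deduction in~\cite{hh2026}. A covering of small multiplicity is pulled back from $W$ as in~\cite{kar2014,crabb2023}. Turning a covering into a map by means of distance functions or a partition of unity is a standard device, familiar from dimension theory and from the covering theorems of Knaster--Kuratowski--Mazurkiewicz~\cite{kkm1929} and Shapley~\cite{shapley1973}. It appears, for another purpose, in~\cite[Section~6]{kar2012}.

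In Section~\ref{prelim-sec} we recall the one definition and the one theorem that are used, and Section~\ref{proof-sec} contains the whole proof. The last two sections are comments on it.

\section{Covering dimension and fixed points}
\label{prelim-sec}

A covering has \emph{multiplicity} at most $k$ if no point belongs to more than $k$ of its sets. It \emph{refines} another covering if each of its sets is contained in some set of the other.

\begin{defn}
\label{dim-def}
A topological space has \emph{dimension} at most $d$ if each of its finite open coverings is refined by a finite open covering of multiplicity at most $d+1$.
\end{defn}

Reading ``dimension'' in Theorem~\ref{topcpt} as the small or the large inductive dimension changes nothing. Indeed, $W$ may be replaced by its closed subspace $f(\Delta^m)$, and the three dimensions agree for compact metric spaces (see~\cite{eng1978}).

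\begin{thm*}[Brouwer's fixed point theorem~\cite{brouwer1912,kkm1929}]
For every continuous map $g:\Delta^m\to\Delta^m$ there is a point $x$ with $g(x)=x$.
\end{thm*}

\section{Proof of Theorem~\ref{topcpt}}
\label{proof-sec}

Let $\mathcal F$ be the family of $d(r-1)$-dimensional faces of $\Delta^m$. Each of them omits $r-1$ vertices, so $d+1$ of them together omit at most $m$ of the $m+1$ vertices. Thus
\begin{equation}
\label{common}
\text{any $d+1$ or fewer faces from $\mathcal F$ have a common vertex.}
\end{equation}

Suppose that the compact sets $f(F)$, $F\in\mathcal F$, have no common point. Then their complements form a finite open covering of $W$. Refine it as in Definition~\ref{dim-def} and take preimages under $f$. This gives an open covering $U_1,\ldots,U_N$ of $\Delta^m$, of multiplicity at most $d+1$, in which every $U_i$ is disjoint from some face $F_i\in\mathcal F$.

The function $u_i(x)=\dist(x,\Delta^m\setminus U_i)$ is continuous on $\Delta^m$ and positive exactly on $U_i$. Give every vertex $v$ of $\Delta^m$ the continuous nonnegative weight
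\begin{equation}
\label{weights}
w_v(x)=\max_{i} u_i(x)-\max_{i\,:\,v\notin F_i} u_i(x),
\end{equation}
where a maximum over no indices is $0$.

At any point $x$ some weight is positive. Indeed, at most $d+1$ of the sets $U_i$ contain $x$, and by~\eqref{common} the corresponding faces $F_i$ have a common vertex $v$. For this $v$ the second maximum in~\eqref{weights} is zero, while the first is positive because the $U_i$ cover $\Delta^m$. So the center of mass
\begin{equation}
\label{selfmap}
g(x)=\frac{\sum_v w_v(x)\,v}{\sum_v w_v(x)}
\end{equation}
defines a continuous map $g:\Delta^m\to\Delta^m$.

Now take any $x$ and choose $k$ with $u_k(x)=\max_i u_i(x)$, so that $x\in U_k$. For every vertex $v\notin F_k$ both maxima in~\eqref{weights} equal $u_k(x)$, and so $w_v(x)=0$. Hence $g(x)\in F_k$. Since $U_k$ and $F_k$ are disjoint, $g(x)\neq x$. Thus $g$ has no fixed point, contrary to Brouwer's theorem. \qed

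\section{Remark on the case $r=2$ of Theorem~\ref{topcpt}}

Any proof of Theorem~\ref{topcpt} has to use Brouwer's theorem or in effect reprove it. Take $r=2$, $m=d+1$, and $W=\partial\Delta^m$. This space has dimension at most $d$, as the open stars of the vertices of fine triangulations show. A retraction $f:\Delta^m\to\partial\Delta^m$ would satisfy $f(F)=F$ for every facet $F$, and the facets have no common point. So the case $r=2$ already excludes such a retraction, which is a well-known equivalent form of Brouwer's theorem.

\section{A Helly type theorem for continuous images}

In Section~\ref{proof-sec} the value of $m$ and the dimension of the faces were needed only for~\eqref{common}. The metric of $W$ was needed only to know that compact sets are closed. So the same proof works for any nonempty family of faces of a simplex that satisfies~\eqref{common}, and for any Hausdorff space $W$ of dimension at most $d$. This includes Deo's extension~\cite{deo2013} of Theorem~\ref{topcpt} to Hausdorff spaces. It also gives the following statement, proved in~\cite[Corollary~2]{hh2026} for compact convex sets and maps from $\mathbb R^n$ to polyhedra:

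\begin{thm}
Let $C_1,\ldots,C_s$ be convex subsets of a convex set $K\subseteq\mathbb R^n$, any $d+1$ or fewer of which have a common point. If $f$ is a continuous map from $K$ to a Hausdorff space of dimension at most $d$, then
$$
\bigcap_{j=1}^s f(C_j)\neq\emptyset.
$$
\end{thm}

\begin{proof}
Choose a common point for every nonempty subfamily of at most $d+1$ sets, and let $p_0,\ldots,p_M$ be the chosen points. Let $\pi:\Delta^M\to K$ be the affine map that sends the vertices $v_0,\ldots,v_M$ to $p_0,\ldots,p_M$. Denote by $G_j$ the face spanned by those $v_l$ for which $p_l\in C_j$. Then $\pi(G_j)\subseteq C_j$ by convexity, and the family $\mathcal F=\{G_1,\ldots,G_s\}$ satisfies~\eqref{common}. The argument of Section~\ref{proof-sec}, applied to $f\circ\pi$, gives a point common to all the sets $f(\pi(G_j))\subseteq f(C_j)$.
\end{proof}

\end{document}
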